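\documentclass[oneside,article]{memoir}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\nerve}{\mathrm{N}_1}
\newcommand{\gtimes}{\mathbin{\square}}
\newcommand{\boxcat}{\mathord{\square}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Cyl}{Cyl}
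\DeclareMathOperator*{\colim}{colim}

\title{Local homotopy types of cubical sets and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the discrete homotopy theory of graphs agrees with the homotopy theory of spaces after every localization that does not preserve fundamental groupoids.
Such an equivalence was previously known for homotopy $n$-types.
In particular, inverting the discrete homology isomorphisms of graphs yields the $\infty$-category of homology-local spaces, and any set of homotopy types embeds fully faithfully, without truncation, into a localization of discrete homotopy theory.
The unlocalized comparison remains open.
\end{abstract}

\section*{Introduction}

Discrete homotopy theory assigns homotopy and homology groups to a graph by probing it with grids and hypercubes \cite{BKLW,BBLL,BCW}.
By a theorem of Carranza and Kapulkin \cite{CK24}, these are the ordinary homotopy and homology groups of a space $|G|$, the realization of the cubical nerve of the graph $G$.

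The \emph{discrete homotopy hypothesis} predicts that $G \mapsto |G|$ identifies graphs, localized at their weak equivalences, with the $\infty$-category $\Spc$ of spaces.
Kapulkin and Mavinkurve \cite{KM24} proposed inverting the $n$-equivalences first.
They constructed a fibration category of graphs for each $n$ and proved the comparison for $n=1$.
Carranza and Kapulkin \cite{CK26} then proved it for every finite $n$, and Wille \cite{Wil} constructed graphs with any prescribed sequence of discrete homotopy groups.
The analogue of the hypothesis for directed graphs is a theorem of Eldridge, Ivanov, Xu, Yau, and Zhang \cite{EIXYZ}.
For undirected graphs, the known comparisons discard everything above a fixed degree.
The reason is that hypercubes have unbounded diameter, so that a mapping cylinder of length $m$ is known to compute a homotopy pushout only in degrees below $m-1$.

Our main result is a comparison that holds in all degrees at once.
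Let $L \from \Spc \to \Spc_L$ be a reflective localization of spaces, and let $\Graph_L$ be obtained from the category of graphs by inverting the maps $f$ for which $L|f|$ is an equivalence.
We prove (Theorem~\ref{thm:main}) that
\[
  \Graph_L \simeq \Spc_L \quad \text{\emph{for every $L$ that does not preserve fundamental groupoids.}}
\]
A degenerate case of the proof recovers the theorem of \cite{CK26}.
The hypothesis is satisfied by all homology localizations.
Thus graphs up to discrete homology isomorphism model the homology-local spaces, including all simply connected ones.
Moreover, for each infinite cardinal $\kappa$, it is satisfied by a localization that fixes every space whose fundamental groups have at most $\kappa$ elements.
Between graphs with at most $\kappa$ vertices, this localization inverts only the weak equivalences.

We do not prove the discrete homotopy hypothesis itself, which is the case $L = \mathrm{id}$.
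Remark~\ref{rem:limits} explains where the method stops.

The proof rests on a class of \emph{convex} graph maps, along which mapping cylinders of length $3$ already compute homotopy pushouts in every degree.
This is checked on universal covers, a device used for graphs without $3$- and $4$-cycles in \cite{BGJW}.
Cells cannot be attached along convex maps in general, so we replace them by aspherical graphs, as in the theorem of Kan and Thurston \cite{KT}.
Our recursion is that of Baumslag, Dyer, and Heller \cite{BDH} and Maunder \cite{Mau}, which Leary \cite{Lea} carried out for non-positively curved cube complexes.
We adapt it to graphs and to an arbitrary non-trivial group, and arrange that, when applied to the nerve of a graph $G$, it comes with a natural \emph{graph map} to $G$.
This map is what turns a realization theorem into an equivalence of $\infty$-categories.

We prove the gluing theorem for convex maps in Section~\ref{sec:pushouts} and carry out the recursion in Section~\ref{sec:KT}.
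Section~\ref{sec:local} contains the main theorem, and Section~\ref{sec:applications} its applications.

\section{Homotopy pushouts of graphs} \label{sec:pushouts}

\subsection{Background on discrete homotopy theory}

A \emph{graph} is a set with a reflexive and symmetric relation $\sim$, and $\Graph$ is the category of graphs and relation-preserving functions.
Subgraphs are always induced, and an \emph{embedding} is an isomorphism onto a subgraph.
Colimits are formed on vertex sets, the edges being the images of edges.
We write $I_m$ for the path with vertices $0, \ldots, m$ and $K_S$ for the complete graph on a set $S$.
In the \emph{box product} $G \gtimes H$, two pairs are adjacent if they are equal in one coordinate and adjacent in the other.
A \emph{homotopy} is a graph map $G \gtimes I_m \to H$.

Let $\boxcat$ be the cube category with both connections and $\cSet$ its category of presheaves.
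Geometric realization $X \mapsto |X|$ exhibits $\Spc$ as the localization of $\cSet$ at the weak homotopy equivalences (see \cite[\S2]{KM24}).
The morphisms of $\boxcat$ are graph maps between the hypercubes $Q_d = I_1^{\square d}$, so a graph $G$ has a \emph{nerve} $\nerve G \in \cSet$ given by $(\nerve G)_d = \Graph(Q_d, G)$.
We abbreviate $|\nerve G|$ to $|G|$.

\begin{theorem}[{\cite[\S\S4--5]{CK24}}]
The cubical set $\nerve G$ is naturally weakly equivalent to the Kan complex $\mathrm{N}G$ used in \cite{KM24}.
The discrete homotopy and homology groups of $G$ are naturally isomorphic to the homotopy and homology groups of $|G|$. \qed
\end{theorem}

Since $Q_d$ is finite and connected, $G \mapsto |G|$ preserves disjoint unions and increasing unions.
Taking box products of cubes gives a natural map $|G| \times [0,m] \to |G \gtimes I_m|$.
Hence a homotopy of graph maps induces a homotopy of realizations, which is stationary on any subgraph on which the original one is.

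A graph map $q \from H \to G$ is a \emph{covering} if every cube $Q_d \to G$ has a unique lift extending any given lift of one of its vertices.
Coverings are stable under pullback.
We need the following facts (cf.~\cite{KM25}).

\begin{lemma} \label{lem:coverings} \leavevmode
\begin{enumerate}
\item Realization is an equivalence between coverings of $G$ and covering spaces of $|G|$.
\item If $H \to G$ is a covering, then so is $H \gtimes K \to G \gtimes K$ for every graph $K$.
\item If a group $\Lambda$ acts on $G$ so that each non-identity element moves each vertex by a distance of at least $5$, then $G \to G/\Lambda$ is a covering, and $|G/\Lambda|$ is the quotient of $|G|$ by a free action of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Unique lifting of cubes makes $|q|$ a covering space.
Conversely, given a covering space of $|G|$, take as vertices the points over the vertices of $G$ and as edges the lifts of $1$-cubes.
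This relation is symmetric because the $1$-cubes $(v,w)$ and $(w,v)$ are inverse up to homotopy.
Cubes lift uniquely because $[0,1]^d$ is simply connected.
The two constructions preserve monodromy and are mutually inverse.

(2) This map is the pullback of $H \to G$ along the projection $G \gtimes K \to G$.

(3) Edges lift uniquely, and closed paths of length at most $4$ lift to closed paths.
Two paths in $Q_d$ with the same endpoints differ by squares and backtracks, so cubes lift uniquely.
\end{proof}

In particular, every connected graph $G$ has a universal cover $\widetilde{G}$.

\subsection{Expansions and convex maps}

\begin{definition}
The inclusion of a subgraph $H \subseteq G$ is an \emph{expansion} if, for every finite subgraph $F \subseteq G$, there is a homotopy $F \gtimes I_m \to G$, stationary on $F \cap H$, from the inclusion to a map with image in $H$.
We use the same name for an embedding whose image has this property.
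\end{definition}

\begin{lemma} \label{lem:expansions} \leavevmode
\begin{enumerate}
\item If $H \to G$ is an expansion, then $|H| \to |G|$ is a weak equivalence.
\item Expansions are closed under finite and countable composition, disjoint unions, box product with any graph, and pushout along any graph map.
\item The inclusion of an endpoint into $I_m$, and of any vertex into $K_S^{\square d}$, is an expansion.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By compactness, a map $(D^k, S^{k-1}) \to (|G|, |H|)$ lands in $(|F|, |F \cap H|)$ for some finite $F$.
The given homotopy compresses it into $|H|$ relative to $S^{k-1}$.

(2) Given expansions $H \subseteq G \subseteq G'$, deform a finite subgraph of $G'$ into $G$, and then deform its finite image into $H$.
A finite subgraph of a countable composite lies in a finite stage, one of a disjoint union meets finitely many summands, and one of $K \gtimes G$ lies in $K \gtimes F$ with $F$ finite.
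This leaves the pushout $K' = K \sqcup_H G$ along a map $H \to K$.
It contains $K$ as a subgraph, and its other vertices are those of $G \setminus H$.
Let $F \subseteq K'$ be finite.
Choose a finite $F_0 \subseteq G$ containing $F \setminus K$ and a representative of each edge of $F$ that does not lie in $K$.
Deform $F_0$ into $H$, use this deformation on $F \setminus K$, and keep $F \cap K$ fixed.
Since $F_0 \cap H$ does not move, each stage preserves the edges of $F$.

(3) In $I_m$, move each vertex towards the endpoint one step at a time.
In $K_S^{\square d}$, replace the coordinates by those of the given vertex one at a time.
\end{proof}

\begin{definition}
A graph map $H \to G$ is \emph{convex} if, for each component $H_0$ of $H$, mapping to the component $G_0$ of $G$, some (equivalently, every) lift $\widetilde{H}_0 \to \widetilde{G}_0$ is an expansion.
\end{definition}

Coverings are convex, and convex maps are closed under composition.
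A convex map is injective on fundamental groups, since its lifts are injective and equivariant.

\subsection{Double mapping cylinders}

\begin{definition} \leavevmode
\begin{enumerate}
\item A \emph{span} $\sigma$ is a diagram of graphs $Y \xleftarrow{f} W \xrightarrow{g} Z$ together with a \emph{length} $m_C \geq 3$ for each component $C$ of $W$.
Maps of spans are required to preserve lengths.
The span is \emph{convex} if $f$ and $g$ are convex.
\item The \emph{cylinder} $\Cyl(\sigma)$ is the quotient of $Y \sqcup \coprod_C (C \gtimes I_{m_C}) \sqcup Z$ by the identifications $(w,0) = f(w)$ and $(w,m_C) = g(w)$.
We write $\Cyl|\sigma|$ for the space built in the same way from $|Y|$, $|C| \times [0,m_C]$, and $|Z|$.
It is the homotopy pushout of $|Y| \leftarrow |W| \to |Z|$, and there is a natural \emph{comparison map}
\[
  c_\sigma \from \Cyl|\sigma| \to |\Cyl(\sigma)|.
\]
\item A map of spans $(Y' \leftarrow W' \to Z') \to (Y \leftarrow W \to Z)$ is an \emph{immersion} if:
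\begin{itemize}
\item the maps $Y' \to Y$ and $Z' \to Z$ are convex,
\item each component of $W'$ maps isomorphically onto a component of $W$, and
\item distinct vertices of $W'$ with the same image in $W$ have distinct images in $Y'$ and distinct images in $Z'$.
\end{itemize}
\end{enumerate}
\end{definition}

The goal of this section is the following gluing theorem.

\begin{theorem} \label{thm:gluing} \leavevmode
\begin{enumerate}
\item If $\sigma$ is a convex span, then $c_\sigma$ is a weak equivalence.
\item If $\sigma' \to \sigma$ is an immersion of convex spans, then $\Cyl(\sigma') \to \Cyl(\sigma)$ is convex.
\end{enumerate}
\end{theorem}

We start from the estimate for arbitrary spans that underlies \cite{CK26}.
An \emph{$n$-equivalence} is a map inducing a bijection on $\pi_0$ and isomorphisms on $\pi_k$ for $1 \leq k \leq n$ and all base points.

\begin{lemma} \label{lem:skeletal}
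If all lengths of a span $\sigma$ are at least $n+2$, then $c_\sigma$ is an $n$-equivalence.
In particular, $c_\sigma$ is always a $1$-equivalence.
\end{lemma}
\begin{proof}
Put $M = \Cyl(\sigma)$, $M_Y = M \setminus Z$, and $M_Z = M \setminus Y$.
By Lemma~\ref{lem:expansions}, the inclusions of $Y$ into $M_Y$, of $Z$ into $M_Z$, and of $W \times \{1\}$ into $M_Y \cap M_Z$ are expansions.
By the gluing lemma for homotopy pushouts, $c_\sigma$ is therefore a weak equivalence onto the subcomplex $|M_Y| \cup |M_Z|$ of $|M|$.
A cube of dimension at most $n+1$ cannot meet both $Y$ and $Z$, so this subcomplex contains the $(n+1)$-skeleton.
\end{proof}

We call the components of $Y \sqcup Z$ the \emph{vertex pieces} of a span and the components of $W$ its \emph{edge pieces}.
They are the vertices and edges of a bipartite multigraph, the \emph{incidence graph}.
A span is \emph{tree-like} if its incidence graph is a tree and each edge piece maps to each of its two vertex pieces by an expansion.

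\begin{lemma} \label{lem:universal-cover}
Let $\sigma$ be a convex span and $\widetilde{M}$ the universal cover of a component of $M = \Cyl(\sigma)$.
Then $\widetilde{M}$ is the cylinder of a tree-like span $\hat\sigma = (\hat{Y} \leftarrow \hat{W} \to \hat{Z})$ over $\sigma$, whose pieces are universal covers of pieces of $\sigma$.
Moreover, $\hat{W} \cong \hat{Y} \times_Y W \cong \hat{Z} \times_Z W$.
\end{lemma}
\begin{proof}
Let $\hat{Y}$, $\hat{W}$, and $\hat{Z}$ be the pullbacks of $\widetilde{M}$ to $Y$, $W \times \{0\}$, and $Z$.
By Lemma~\ref{lem:coverings}, the pullback of $\widetilde{M}$ to $C \gtimes I_{m_C}$ is $\hat{C} \gtimes I_{m_C}$, where $\hat{C}$ is its restriction to either end.
This defines $\hat\sigma$ and gives the last assertion.
Every vertex and edge of $M$ comes from $Y$, $Z$, or some $C \gtimes I_{m_C}$, so $\widetilde{M} = \Cyl(\hat\sigma)$.

The map $\Cyl|\hat\sigma| \to \Cyl|\sigma|$ is a covering, and its domain is simply connected by Lemma~\ref{lem:skeletal}.
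The space $\Cyl|\sigma|$ is a graph of spaces with $\pi_1$-injective edge maps.
In the universal cover of any component of such a space, the pieces are simply connected and the incidence graph is a tree \cite[\S4]{SW}.
The maps from edge pieces to vertex pieces of $\hat\sigma$ are thus lifts of $f$ and $g$ to universal covers, and so they are expansions.
\end{proof}

\begin{lemma} \label{lem:subtree}
Let $M$ be the cylinder of a tree-like span, and let $\mathcal{T}'$ be a non-empty subtree of its incidence graph.
For each vertex piece $V$ in $\mathcal{T}'$, let $V' \subseteq V$ be an expansion such that $V'$ contains the images of the edge pieces of $\mathcal{T}'$ incident to $V$.
Let $M' \subseteq M$ be the union of the $V'$ and the cylinders on the edge pieces of $\mathcal{T}'$.
Then $M' \subseteq M$ is an expansion.
\end{lemma}
\begin{proof}
Let $M_r$ be the part of $M$ over the subtree of vertices at distance at most $r$ from $\mathcal{T}'$.
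The inclusion $M' \subseteq M_0$ is a pushout of $\coprod V' \to \coprod V$.
Each new vertex piece $V$ of $M_{r+1}$ is joined to $M_r$ by exactly one edge piece $C$.
Hence $M_r \subseteq M_{r+1}$ is a pushout of a disjoint union of maps of the form
\[
  C \longrightarrow C \gtimes I_{m_C} \longrightarrow (C \gtimes I_{m_C}) \sqcup_C V.
\]
Since $M = \bigcup_r M_r$, Lemma~\ref{lem:expansions} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
(1) As $c_\sigma$ is a $1$-equivalence, it suffices to check the claim on universal covers, that is, for the spans $\hat\sigma$ of Lemma~\ref{lem:universal-cover}.
Let $V$ be a vertex piece of $\hat\sigma$.
By Lemma~\ref{lem:subtree}, the map $|V| \to |\Cyl(\hat\sigma)|$ is a weak equivalence.
So is $|V| \to \Cyl|\hat\sigma|$, by the same filtration, since all edge maps are weak equivalences.
Hence $c_{\hat\sigma}$ is a weak equivalence.

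(2) A lift of $\Cyl(\sigma') \to \Cyl(\sigma)$ to universal covers of components is induced by a map of tree-like spans $\hat\sigma' \to \hat\sigma$.
By the first two conditions on an immersion, this map is an expansion on each vertex piece and an isomorphism on each edge piece.

We claim that the induced map of trees is locally injective.
Let $V'$ be a vertex piece of $\hat\sigma'$, say over $Y'$, mapping into the vertex piece $V$ of $\hat\sigma$.
The unions of the edge pieces incident to $V'$ and to $V$ are $V' \times_{Y'} W'$ and $V \times_Y W$.
Suppose that $(v_1,w_1)$ and $(v_2,w_2)$ in the former have the same image in the latter.
Then $v_1 = v_2$, as $V' \to V$ is injective.
Thus $w_1$ and $w_2$ have the same image in both $Y'$ and $W$, and $w_1 = w_2$ by the third condition.
Since edge pieces map onto edge pieces, this proves the claim.

A locally injective map of trees is injective.
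The lift is therefore an inclusion of the kind considered in Lemma~\ref{lem:subtree}, and so it is an expansion.
\end{proof}

\section{The Kan--Thurston construction for graphs} \label{sec:KT}

Throughout this section, we fix a group $\Lambda$ and an element $\lambda \in \Lambda$.
Let $E = K_\Lambda^{\square 5}$, with base vertex $e = (1,1,1,1,1)$, and let $\Lambda$ act on $E$ diagonally by left multiplication.
The quotient $E/\Lambda$ will serve as a classifying space; Milnor-type graph models of $B\Lambda$ also appear in \cite{Wil}.

\begin{lemma} \label{lem:classifying}
Let $G$ be a graph.
\begin{enumerate}
\item The quotient map $G \gtimes E \to G \gtimes (E/\Lambda)$ is convex, and so is the map $G \to G \gtimes E$, $v \mapsto (v,x)$, for every $x \in E$.
\item There is an equivalence $|G \gtimes (E/\Lambda)| \simeq |G| \times B\Lambda$ over $|G|$.
\end{enumerate}
\end{lemma}
\begin{proof}
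A non-identity element of $\Lambda$ changes all five coordinates, so the quotient map is a covering by Lemma~\ref{lem:coverings}(3).
For a component $G_0$ of $G$, the map $\widetilde{G}_0 \to \widetilde{G}_0 \gtimes E$ is an expansion.
Its codomain is thus simply connected, and hence is the universal cover of $G_0 \gtimes E$.
This proves (1).
The projection $|G \gtimes E| \to |G|$ is a $\Lambda$-invariant weak equivalence whose domain is a free $\Lambda$-space.
Taking homotopy orbits gives (2).
\end{proof}

\begin{definition}
A \emph{weighted poset} is a poset $P$ in which every $P_{\leq p}$ is finite, together with an integer \emph{weight} $w(p) \geq 3$ for each $p \in P$.
A \emph{map} of weighted posets is a weight-preserving function $\varphi \from P \to P'$ that restricts to isomorphisms $P_{\leq p} \to P'_{\leq \varphi(p)}$.
The \emph{height} of $p$ is the largest $k$ for which there is a chain $p_0 < \cdots < p_k = p$.
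\end{definition}

Maps of weighted posets preserve heights, and the inclusion of a down-closed subset is such a map.

\begin{construction} \label{con:KT}
We define functors $T_k$ and $U_k$ from weighted posets to graphs, and a natural map $\theta_k \from T_k \to U_k$, by recursion on $k \geq -1$.
Put $T_{-1}(P) = \varnothing$ and $U_{-1}(P) = I_0$.
For $k \geq 0$ and $p \in P$ of height $k$, write $T_{<p} = T_{k-1}(P_{<p})$ and $U_{<p} = U_{k-1}(P_{<p})$.
Consider the following diagram, in which $p$ ranges over the elements of height $k$:
\begin{equation} \label{eq:spans}
\begin{tikzcd}
T_{k-1}(P) \sqcup \coprod_p U_{<p} \arrow[d] &
\coprod_p (T_{<p} \sqcup T_{<p}) \arrow[l] \arrow[r] \arrow[d] &
\coprod_p T_{<p} \gtimes E \arrow[d] \\
U_{k-1}(P) &
\coprod_p T_{<p} \arrow[l] \arrow[r] &
\coprod_p T_{<p} \gtimes (E/\Lambda).
\end{tikzcd}
\end{equation}
The maps are as follows.
\begin{itemize}
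\item In the top row, the first copy of $T_{<p}$ maps to $T_{k-1}(P)$ by functoriality and to $T_{<p} \gtimes E$ by $t \mapsto (t,e)$.
The second copy maps to $U_{<p}$ by $\theta_{k-1}$ and to $T_{<p} \gtimes E$ by $t \mapsto (t,\lambda e)$.
\item In the bottom row, the maps are $T_{<p} \to U_{<p} \to U_{k-1}(P)$ and $t \mapsto (t,[e])$.
\item The left vertical map is given by $\theta_{k-1}$ and by functoriality of $U_{k-1}$.
The middle one is the fold map, and the right one is the quotient map.
\end{itemize}
The diagram commutes by naturality of $\theta_{k-1}$.
Give each component of each copy of $T_{<p}$ the length $w(p)$.
Then $T_k(P)$ is the cylinder of the top row, $U_k(P)$ is the cylinder of the bottom row, and $\theta_k$ is the induced map.
A map of weighted posets identifies $P_{<p}$ with $P'_{<\varphi(p)}$, so all of this is functorial in $P$.
Finally, let
\[
  T(P) = \bigcup_k T_k(P) \qquad \text{and} \qquad T_{\leq p} = T(P_{\leq p}).
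\]
\end{construction}

Note that $T_k(P) = T(P^k)$, where $P^k \subseteq P$ consists of the elements of height at most $k$.
One should think of $T_{\leq p}$ as a cell with boundary $T_{<p}$, in which $U_{<p}$ replaces the cone point.

\begin{lemma} \label{lem:cells} \leavevmode
\begin{enumerate}
\item For every $p \in P$, the inclusion $U_{<p} \to T_{\leq p}$ is an expansion.
\item The following square, in which $p$ ranges over the elements of height $k$, is a pushout of graphs:
\begin{equation} \label{eq:attach}
\begin{tikzcd}
\coprod_p T_{<p} \arrow[r] \arrow[d] & T_{k-1}(P) \arrow[d] \\
\coprod_p T_{\leq p} \arrow[r] & T_k(P).
\end{tikzcd}
\end{equation}
\item The graph $T(P)$ is the colimit of the diagram $p \mapsto T_{\leq p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be obtained from $E$ by attaching two paths of length $w(p)$, one at $e$ and one at $\lambda e$.
The inclusion of either free end into $J$ is an expansion.
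By construction, $T_{\leq p}$ is $T_{<p} \gtimes J$ with its second free end glued to $U_{<p}$ along $\theta_{k-1}$, which gives (1).
The graph $T_k(P)$ is obtained by gluing the first free ends to $T_{k-1}(P)$, which gives (2).

The nerve of $P^k$ is obtained from that of $P^{k-1}$ by attaching a cone on each $P_{<p}$.
Hence, for a diagram $F$ on $P$ in any cocomplete category or $\infty$-category, $\colim_{P^k} F$ is the pushout of
\begin{equation} \label{eq:latching}
  \coprod_p F(p) \longleftarrow \coprod_p \colim_{P_{<p}} F \longrightarrow \colim_{P^{k-1}} F.
\end{equation}
Comparing with (2) proves (3) for posets of bounded height, by induction on the bound.
The general case follows by taking the union.
\end{proof}

\begin{theorem} \label{thm:convexity}
If $\lambda \neq 1$, then both rows of \eqref{eq:spans} are convex spans, for all $P$ and all $k \geq 0$.
\end{theorem}
\begin{proof}
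We prove at the same time, by induction on $k \geq -1$, that for every weighted poset $P$ and every down-closed $P' \subseteq P$, the maps
\[
  T_k(P') \to T_k(P), \qquad U_k(P') \to U_k(P), \qquad \theta_k \from T_k(P) \to U_k(P)
\]
are convex.
This is clear for $k = -1$.
Assume it for $k-1$.
Then the left-pointing maps in \eqref{eq:spans} are convex by the inductive hypothesis, and the right-pointing ones by Lemma~\ref{lem:classifying}.
So both rows are convex spans.

By Theorem~\ref{thm:gluing}(2), it remains to see that the three maps at stage $k$ are induced by immersions.
For the first two, the outer maps are convex by the inductive hypothesis, and the middle map is the inclusion of a union of components.
For $\theta_k$, the outer vertical maps in \eqref{eq:spans} are convex by the inductive hypothesis and Lemma~\ref{lem:classifying}.
The fold map is an isomorphism on each component, and it identifies only the two copies of each vertex $t \in T_{<p}$.
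On the left, these two copies land in the different summands $T_{k-1}(P)$ and $U_{<p}$.
On the right, they land at $(t,e)$ and $(t,\lambda e)$, which differ because $\lambda \neq 1$.
\end{proof}

\section{Local homotopy types of graphs} \label{sec:local}

\subsection{Background on localizations}

A \emph{localization of spaces} is a left adjoint $L \from \Spc \to \Spc_L$ to the inclusion of a full subcategory, whose objects are called \emph{local}.
An \emph{$L$-equivalence} is a map inverted by $L$.
The $\infty$-category $\Spc_L$ is cocomplete, contains the point, and is obtained from $\Spc$ by inverting the $L$-equivalences \cite[Prop.~5.2.7.12]{Lur}.
Examples include $n$-truncation, localization at a homology theory \cite{Bou}, and \emph{nullification} at a space $Z$, whose local objects are the $X$ for which $X \to \operatorname{Map}(Z,X)$ is an equivalence \cite{Far}.
We say that $L$ \emph{preserves fundamental groupoids} if every $L$-equivalence is a $1$-equivalence.

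\begin{definition}
A map $f$ of graphs or of cubical sets is an \emph{$L$-equivalence} if $|f|$ is one.
We write $\Graph_L$ for the $\infty$-categorical localization of $\Graph$ at the $L$-equivalences, formed a priori in a larger universe.
\end{definition}

We can now state the main theorem.

\begin{theorem} \label{thm:main}
Let $L$ be a localization of spaces such that either
\begin{enumerate}[label=(\alph*)]
\item $L$ does not preserve fundamental groupoids, or
\item for some $n \geq 0$, every $n$-equivalence is an $L$-equivalence.
\end{enumerate}
Then the functor $G \mapsto L|G|$ induces an equivalence of $\infty$-categories $\Graph_L \simeq \Spc_L$.
\end{theorem}

The new case is (a).
Case (b) follows from \cite{CK26}, and for $n=1$ from \cite{KM24}; we include it because the same argument covers it.

We first put condition (a) into a usable form.
Every group embeds in a non-trivial algebraically closed group \cite{Sco}, and such groups are simple \cite{Neu} and acyclic \cite[\S4]{BDH}.
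Recall also that if $\Lambda$ is acyclic and $X$ is simply connected, then the space of pointed maps $B\Lambda \to X$ is contractible, as one sees from the Postnikov tower of $X$.

\begin{proposition} \label{prop:dichotomy}
A localization $L$ fails to preserve fundamental groupoids if and only if $L(B\Lambda)$ is contractible for some non-trivial group $\Lambda$.
\end{proposition}
\begin{proof}
If $\Lambda$ is such a group, then $B\Lambda \to \ast$ is an $L$-equivalence and not a $1$-equivalence.

Conversely, let $f \from X \to Y$ be an $L$-equivalence that is not a $1$-equivalence.
Each inclusion $Y \to Y \sqcup_X Y$ into the homotopy pushout is an $L$-equivalence, and hence so is its retraction, the fold map $\nabla f$.
If $\pi_0 f$ is not surjective, then $\pi_0 \nabla f$ is not injective.
Suppose instead that $\pi_0 f$ is not injective, or that $\pi_0 f$ is bijective and $\pi_1 f$ is not surjective at some base point.
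By van Kampen's theorem, $Y \to Y \sqcup_X Y$ is then not surjective on some fundamental group, so $\nabla f$ is not injective on it.
After replacing $f$ by $\nabla f$ at most twice, we may thus assume that $\pi_1(X,x) \to \pi_1(Y,fx)$ is not injective for some $x$.

Embed $\pi_1(X,x)$ in a simple acyclic group $\Lambda$, and choose a map $X \to B\Lambda$ inducing this embedding.
Its composite with the unit $\eta \from B\Lambda \to L(B\Lambda)$ factors through $f$.
Hence $\pi_1 \eta$ has a non-trivial kernel, and it is trivial because $\Lambda$ is simple.
So $\eta$ lifts to a universal cover, and it is null-homotopic because $\Lambda$ is acyclic.
By the universal property of $\eta$, the identity of $L(B\Lambda)$ is null-homotopic as well.
\end{proof}

\subsection{An inverse to the nerve}

Fix a localization $L$ as in Theorem~\ref{thm:main}.
We apply Construction~\ref{con:KT} with the following choices.
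\begin{itemize}
\item In case (a), take $\Lambda$ as in Proposition~\ref{prop:dichotomy}, any $\lambda \neq 1$, and $m = 3$.
\item In case (b), take $\Lambda$ trivial and $m = n+3$.
\end{itemize}
In both cases, $L(B\Lambda)$ is contractible.

\begin{proposition} \label{prop:local-cells}
Let $P$ be a weighted poset with all weights at least $m$.
\begin{enumerate}
\item For every $p \in P$, the space $L|T_{\leq p}|$ is contractible.
\item The canonical map $\colim_{p \in P} L|T_{\leq p}| \to L|T(P)|$, with the colimit formed in $\Spc_L$, is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
The functor $G \mapsto L|G|$ preserves disjoint unions and increasing unions.
It also sends the cylinder of each row of \eqref{eq:spans} to the corresponding pushout in $\Spc_L$.
This holds by Theorems~\ref{thm:convexity} and~\ref{thm:gluing}(1) in case (a), and by Lemma~\ref{lem:skeletal} in case (b).

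(1) For any graph $G$, the projection $|G| \times B\Lambda \to |G|$ is a colimit of copies of $B\Lambda \to \ast$, and hence an $L$-equivalence.
By Lemma~\ref{lem:classifying}(2), the right-pointing map in the bottom row of \eqref{eq:spans} is therefore an $L$-equivalence.
Taking the pushout, so is $U_{k-1}(P) \to U_k(P)$.
Since $U_{-1}(P) = I_0$, all the spaces $L|U_k(P)|$ are contractible.
Now apply this to $P_{<p}$ and use Lemma~\ref{lem:cells}(1).

(2) Both $L|\coprod_p T_{\leq p}|$ and $L|T_k(P)|$ are obtained by pushing out the right-pointing map in the top row of \eqref{eq:spans}.
For the first, we push out along the map to $\coprod_p (T_{<p} \sqcup U_{<p})$.
For the second, we push out along its composite with the map to $T_{k-1}(P) \sqcup \coprod_p U_{<p}$.
By the pasting law, $L|{-}|$ sends the square \eqref{eq:attach} to a pushout.
We conclude by comparing with \eqref{eq:latching}, as in Lemma~\ref{lem:cells}(3).
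\end{proof}

Next, we turn cubical sets into weighted posets, using a variant of Segal's unravelling \cite{Seg}.
For a small category $\mathcal{C}$, let $P(\mathcal{C})$ be the set of pairs $(S,c)$, where $S \subseteq \mathbb{N}$ is finite and non-empty and $c \from S \to \mathcal{C}$ is a functor.
We order it by restriction.
There is a functor $\ell \from P(\mathcal{C}) \to \mathcal{C}$ given by $\ell(S,c) = c(\max S)$.

\begin{definition}
For a cubical set $X$, let $PX = P(\boxcat/X)$.
For $p \in PX$, write $\ell(p)$ as $x_p \from \boxcat^{d(p)} \to X$, and give $p$ the weight $d(p) + m$.
Define a functor
\[
  \Gamma \from \cSet \to \Graph, \qquad \Gamma X = T(PX).
\]
\end{definition}

This is indeed a functor: the elements below $(S,c)$ correspond to the non-empty subsets of $S$, so a cubical map induces a map of weighted posets.

\begin{lemma} \label{lem:unravel}
For every cubical set $X$, the maps $x_p$ induce an equivalence $\colim_{p \in PX} |\boxcat^{d(p)}| \to |X|$ in $\Spc$.
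\end{lemma}
\begin{proof}
The canonical map $\colim_{\boxcat/X} |\boxcat^d| \to |X|$ is an equivalence for representable $X$.
Its domain is the homotopy type of the nerve of $\boxcat/X$.
Hence both sides send coproducts, pushouts along monomorphisms, and increasing unions to homotopy colimits.
By skeletal induction \cite[\S1.3]{Cis}, the map is an equivalence for all $X$.

As cubes are contractible, it remains to show that $\ell \from P(\mathcal{C}) \to \mathcal{C}$ is a weak homotopy equivalence for every $\mathcal{C}$.
The comma category $\ell/x$ is the non-empty poset $P(\mathcal{C}/x)$.
Given a finite subposet $F$ of it, choose $j \in \mathbb{N}$ larger than all the integers occurring in $F$.
For $p \in F$, let $p^+$ be the extension of $p$ that sends $j$ to the terminal object $\mathrm{id}_x$.
The inequalities $p \leq p^+ \geq (\{j\}, \mathrm{id}_x)$ show that the inclusion of $F$ is null-homotopic.
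Thus $\ell/x$ is weakly contractible, and Quillen's Theorem~A \cite{Qui} applies.
\end{proof}

The weights were chosen so that the cells map to hypercubes.

\begin{lemma} \label{lem:collapse}
There are graph maps $\rho_p \from T_{\leq p} \to Q_{d(p)}$, natural in $p \in PX$ and compatible with all cubical maps $X \to X'$.
\end{lemma}
\begin{proof}
Both diagrams on $PX$ are pulled back from $P\boxcat^0$ along $X \to \boxcat^0$, so it suffices to treat $X = \boxcat^0$.
We use induction on the height of $p$.
By Lemma~\ref{lem:cells}(3), the composites $T_{\leq q} \to Q_{d(q)} \to Q_{d(p)}$ for $q < p$ glue to a map $\rho \from T_{<p} \to Q_{d(p)}$, which we must extend to $T_{\leq p}$.
Consider the cylinder $T_{<p} \gtimes I_{w(p)}$ that joins $T_{<p}$ to $T_{<p} \gtimes E$.
Send its vertex $(t,i)$ to the result of replacing the first $\min(i,d(p))$ coordinates of $\rho(t)$ by $0$.
This is a graph map.
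It equals $\rho$ at $i=0$, and it is constant at $i = w(p)$ because $w(p) \geq d(p)$.
Send the rest of $T_{\leq p}$ to $(0,\ldots,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The identity of $Q_d$ defines a map $\boxcat^d \to \nerve Q_d$, natural on $\boxcat$.
Together with Lemma~\ref{lem:collapse}, this gives a zigzag in $\Spc_L$, natural in the cubical set $X$:
\begin{equation} \label{eq:zigzag}
  L|\Gamma X| \leftarrow \colim_{PX} L|T_{\leq p}| \rightarrow \colim_{PX} L|Q_{d(p)}| \leftarrow \colim_{PX} L|\boxcat^{d(p)}| \rightarrow L|X|.
\end{equation}
The first map is an equivalence by Proposition~\ref{prop:local-cells}(2), and the last by Lemma~\ref{lem:unravel}.
The middle two are equivalences because all three diagrams take contractible values, by Proposition~\ref{prop:local-cells}(1) and Lemma~\ref{lem:expansions}.
Thus $L|\Gamma X| \simeq L|X|$ naturally in $X$.
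In particular, $\Gamma$ preserves $L$-equivalences.

Now let $X = \nerve G$ for a graph $G$.
The cubes $x_p$ are then graph maps $Q_{d(p)} \to G$, and they form a cocone.
By Lemma~\ref{lem:cells}(3), the composites $x_p \rho_p$ glue to a graph map
\[
  \varepsilon_G \from \Gamma \nerve G \to G,
\]
natural in $G$.
The five terms of \eqref{eq:zigzag} map compatibly to $L|G|$, the first by $L|\varepsilon_G|$ and the last by the identity.
Hence $\varepsilon_G$ is an $L$-equivalence.

Let $\gamma \from \Graph \to \Graph_L$ be the localization functor.
The functor $\delta = L|{-}| \from \cSet \to \Spc_L$ is the localization of $\cSet$ at the $L$-equivalences.
So $\nerve$ and $\Gamma$ induce functors $\bar{\mathrm{N}} \from \Graph_L \to \Spc_L$ and $\bar\Gamma \from \Spc_L \to \Graph_L$, and we have shown that
\[
  \bar{\mathrm{N}} \bar\Gamma \delta \simeq \delta \nerve \Gamma \simeq \delta
  \qquad \text{and} \qquad
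  \bar\Gamma \bar{\mathrm{N}} \gamma \simeq \gamma \Gamma \nerve \simeq \gamma.
\]
By the universal properties of $\delta$ and $\gamma$, the functors $\bar{\mathrm{N}}$ and $\bar\Gamma$ are mutually inverse.
\end{proof}

\section{Application to untruncated homotopy types} \label{sec:applications}

We spell out three instances of Theorem~\ref{thm:main}(a).
The first identifies the homotopy theory defined by discrete homology.

\begin{corollary} \label{cor:homology}
Let $R$ be an abelian group.
The localization of $\Graph$ at the maps inducing isomorphisms on all discrete homology groups with coefficients in $R$ is equivalent to the $\infty$-category of $H_*(-;R)$-local spaces.
For $R = \mathbb{Z}$, it contains the nilpotent spaces, and in particular the simply connected ones, as a full subcategory.
\end{corollary}
\begin{proof}
Localization at $H_*(-;R)$ exists, and nilpotent spaces are local for $R = \mathbb{Z}$ \cite{Bou}.
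It contracts $B\Lambda$ for every acyclic group $\Lambda$, so it does not preserve fundamental groupoids.
\end{proof}

The second shows that $L$ can be chosen to lose no information about any given set of spaces.

\begin{corollary} \label{cor:cardinal}
For every infinite cardinal $\kappa$, there is a localization $L$ such that $\Graph_L \simeq \Spc_L$ and:
\begin{enumerate}
\item every space whose fundamental groups have at most $\kappa$ elements is local;
\item a map between graphs with at most $\kappa$ vertices is an $L$-equivalence if and only if it induces a bijection on components and isomorphisms on all discrete homotopy groups;
\item if $H$ has at most $\kappa$ vertices, then $\operatorname{Map}_{\Graph_L}(G,H) \simeq \operatorname{Map}(|G|,|H|)$ for every graph $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Lambda$ be a simple acyclic group with more than $\kappa$ elements, and let $L$ be nullification at $B\Lambda$.
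Let $X$ be as in (1), with any base point.
Every homomorphism $\Lambda \to \pi_1 X$ is trivial, so pointed maps $B\Lambda \to X$ lift uniquely to the universal cover.
They therefore form a contractible space, which proves (1).
If $H$ has at most $\kappa$ vertices, then $|H|$ has at most $\kappa$ cells and so is local.
This gives (2), and (3) follows from Theorem~\ref{thm:main}.
\end{proof}

The third concerns finite graphs.
It may be compared with the theorem of Leary and Nucinkis \cite{LN} that every connected complex has the homotopy type of a classifying space for proper bundles.

\begin{corollary} \label{cor:finite}
Let $L$ be nullification at $B(\mathbb{Z}/2)$.
Then $\Graph_L$ contains the homotopy types of finite-dimensional complexes as a full subcategory, and every finite complex is equivalent to $L|G|$ for a finite graph $G$.
\end{corollary}
\begin{proof}
By Miller's theorem \cite{Mil}, the space of pointed maps from $B(\mathbb{Z}/2)$ to a finite-dimensional complex is contractible.
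So these complexes are local, and Theorem~\ref{thm:main} gives the first claim.
Let $P$ be the face poset of a finite simplicial complex $K$, with all weights equal to $3$, and take $\Lambda = \mathbb{Z}/2$.
Then $T(P)$ is finite, and $L|T(P)| \simeq L|K| \simeq |K|$ by Proposition~\ref{prop:local-cells}.
\end{proof}

\begin{remark} \label{rem:limits}
Theorem~\ref{thm:main} leaves open the localizations that preserve fundamental groupoids and do not factor through a truncation, among them the identity.
Our construction cannot reach them.
Indeed, the proof of Theorem~\ref{thm:gluing}(1) shows inductively that $|T(P)|$ has aspherical components when $\lambda \neq 1$, so all higher homotopy groups of $L|T(P)|$ arise from changing the fundamental group.

The next case already runs into a basic question.
Let $L$ be nullification at $K(\mathbb{Z}/2,2)$.
By Miller's theorem and the bar construction, $S^2$ is local.
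Every map $X \to LX$ is surjective on $\pi_2$, being built by attaching cones on simply connected spaces.
So an equivalence $\Graph_L \simeq \Spc_L$ would exhibit $S^2$ as a homotopy retract of $|G|$ for some graph $G$.
We do not know whether such a graph exists.
\end{remark}

\end{document}
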